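\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{den}{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ra}{{\rm a}}
\newcommand{\rb}{{\rm b}}
\newcommand{\cdet}{\operatorname{cdet}}

\title{Complete sets of conserved operators for integrable bipartite networks from a weighted column determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopping on a bipartite graph with $n$ vertices, together with a global-range interaction in each sublattice, defines a Hamiltonian in $U(gl(n))$. For balanced, symmetric graphs, Isaac, Links, Lukyanenko and Werry quantised the leading-order terms of its classical invariants. We quantise all of the invariants, for every bipartite graph, through one explicit determinant. If the adjacency matrix has distinct eigenvalues, this yields $n(n+1)/2$ independent conserved operators. They generate a maximal commutative subalgebra, and have simple joint spectrum on every finite-dimensional irreducible module at all real couplings. For other graphs we show, outside explicit resonant cases, that the only remaining degeneracy is that imposed by symmetry. The results apply to bosons and fermions with any number of flavours.
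\end{abstract}

\tableofcontents

\section{Introduction}

Interactions of global range allow integrable many-body systems to be built on graphs that are not one-dimensional. Bosonic examples on complete bipartite graphs appeared in \cite{ytfl17}, and the passage to more general bipartite graphs was made in \cite{l21}. Bethe Ansatz solutions have since been presented for the square lattice \cite{l25}, on the basis of \cite{l17}, and for the cube \cite{bil26}. Our concern is whether the conserved operators of such networks are \emph{complete}, in the sense that their eigenvalues label the states.

To define the models, take a bipartite graph with vertex sets $\ra=\{1,\dots,p\}$ and $\rb=\{p+1,\dots,n\}$, where $n=p+q$ and $p\geq q\geq1$. Its weighted adjacency matrix is
\[
B=\begin{pmatrix}0&\cB\\ \cB^\dagger&0\end{pmatrix}
\]
for an arbitrary complex $p\times q$ matrix $\cB$. Let $E_{jk}$ be generators of $gl(n)$, with $[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj}$. Set $N_a=\sum_{j\in\ra}E_{jj}$, $N_b=\sum_{j\in\rb}E_{jj}$, $N=N_a+N_b$, and
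\begin{equation}\label{ham}
\cH=\cU\,\Omega+\Delta N_a+\sum_{j,k=1}^nB_{kj}E_{jk},\qquad
\Omega=\Big(\sum_{j,k\in\ra}+\sum_{j,k\in\rb}\Big)(E_{jk}E_{kj}-E_{jj}).
\end{equation}
This acts on the Fock space of $\ell$ flavours of bosons or fermions through $E_{jk}\mapsto\sum_{\tau=1}^\ell c^\dagger_{j\tau}c_{k\tau}$. For one flavour of bosons $\Omega=N_a^2+N_b^2-N$. For spin-$1/2$ fermions $\Omega=2N-\frac12(N_a^2+N_b^2)-2({\bf S}_a^2+{\bf S}_b^2)$, where ${\bf S}_a,{\bf S}_b$ are the sublattice spins.

Isaac, Links, Lukyanenko and Werry \cite{illw25} studied (\ref{ham}) for $p=q$, real symmetric $\cB$ and $\Delta=0$. From a solution of the classical Yang-Baxter equation they obtained a Lax matrix, whose invariants Poisson-commute. They quantised the leading-order term of each invariant, giving commuting operators $C(k)$ of degree at most two in the $E_{jk}$. The higher terms were not quantised, and the proof of independence of the $C(k)$ was deferred.

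The present work goes further in three respects.
\begin{enumerate}
\item We quantise every term of every invariant, for all $p,q,\cB,\Delta$ (Theorem~\ref{t1}).
\item When $B$ has distinct eigenvalues we obtain $n(n+1)/2$ independent operators, in place of $n$. No further element of $U(gl(n))$ can be added to the commutative algebra they generate. Their joint spectrum is simple on each irreducible module for all real $\cU,\Delta$ (Theorem~\ref{t2}).
\item For unbalanced graphs and repeated eigenvalues, each joint eigenspace is a single multiplet of the symmetry algebra (Theorem~\ref{t3}). This requires $\cU\neq0$ and a non-resonance condition, which holds at $\Delta=0$ whenever $\cB$ has full rank. For one flavour of bosons the non-resonance condition can be removed (Proposition~\ref{p1}).
\end{enumerate}

The Lax matrix of \cite{illw25} belongs to a cyclotomic Gaudin model with an irregular singularity. Vicedo and Young \cite{vy17} constructed commutative algebras for such models from the centre at the critical level, so we do not claim the mere existence of higher commuting operators as new. To our knowledge the closed formula, the maximality and the spectral statements are new for $\cU\neq0$.

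Several ideas are borrowed. We start from Talalaev's determinant \cite{t04,ct06,mtv06}. We apply a Hamiltonian reduction, similar to that which produces trigonometric Gaudin algebras in \cite{ikr24}; explicit trigonometric Hamiltonians were found by other means in \cite{mr19}. At $\cU=0$ our algebra is a quantum shift of argument algebra. There, simplicity of the spectrum is due to Feigin, Frenkel and Rybnikov \cite{ffr10}, whose degeneration to a nilpotent shift we adapt, and singular shifts are treated in \cite{hkrw20}. Related Poisson algebras with $B=0$ are studied in \cite{py21}.

Sect.~2 collects notation and the known results that we use. Sect.~3 defines the conserved operators and establishes their completeness. Sect.~4 exhibits a degeneracy that the quadratic operators fail to resolve, and Sect.~5 states what is left open. Commutativity and self-adjointness are proved in the Appendix.

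\section{Preliminaries}

\subsection{The symmetry algebra}

Call an $n\times n$ matrix \emph{even} if it is block-diagonal with respect to $\ra\cup\rb$, and \emph{odd} if its diagonal blocks vanish. In algebraic statements we let $B$ be any odd complex matrix, and $\cU,\Delta$ any complex numbers. Write $E=(E_{jk})$ and $\langle X\rangle=\sum_{j,k}X_{kj}E_{jk}$. The commutator of $\langle X\rangle$ with $E_{jk}$ is the $(j,k)$ entry of the matrix $[X,E]$. Define
\[
\fk=\{\langle X\rangle:X\text{ even}\},\qquad \fs=\{\langle X\rangle:X\text{ even},\ [X,B]=0\}.
\]
Since $\Omega$ and $N_a$ are central in $U(\fk)$, the \emph{symmetry algebra} $\fs$ commutes with $\cH$.

If $B$ is Hermitian and $\cB$ has rank $\rho$, an even unitary change of basis leaves as the only non-zero entries
\begin{equation}\label{svd}
B_{jj'}=B_{j'j}=\epsilon_j>0,\qquad j'=p+j,\quad 1\leq j\leq\rho .
\end{equation}
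There remain $p_0=p-\rho$ unpaired vertices in $\ra$ and $q_0=q-\rho$ in $\rb$, for which we put $\epsilon_j=0$. If $\epsilon>0$ occurs $m_\epsilon$ times in (\ref{svd}), then
\[
\fs=gl(p_0)\oplus gl(q_0)\oplus\bigoplus_\epsilon gl(m_\epsilon),
\]
where $gl(m_\epsilon)$ is spanned by the $E_{ij}+E_{i'j'}$ with $\epsilon_i=\epsilon_j=\epsilon$.

\begin{lem}\label{lcent}
An element of $U(\fk)$ that commutes with $\cH$ lies in $U(\fs)$.
\end{lem}
\begin{proof}
Such an element $Q$ commutes with $\langle B\rangle$. Extend a basis of $\fs$ to a basis $\{X_i\}$ of $\fk$. The top symbol $\bar Q\in S(\fk)$ satisfies $\sum_i(\partial\bar Q/\partial X_i)[X_i,\langle B\rangle]=0$. The brackets with $X_i\notin\fs$ are linearly independent and lie in the odd part of $gl(n)$. Hence $\bar Q\in S(\fs)$. Subtract its symmetrisation and use induction on the degree.
\end{proof}

Throughout, $V$ denotes a finite-dimensional irreducible $gl(n)$-module with integer highest weight $\lambda$. It carries an inner product for which $E_{jk}^\dagger=E_{kj}$.

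\subsection{Column determinants}

The column determinant is $\cdet M=\sum_{\sigma\in S_n}{\rm sgn}(\sigma)M_{\sigma(1)1}\cdots M_{\sigma(n)n}$. With $\partial=d/dx$, we take
\[
M_{jk}=\delta_{jk}\partial-B_{jk}-E_{jk}/x .
\]
Let $\psi_1,\dots,\psi_n$ be Grassmann variables, $\omega=\psi_1\cdots\psi_n$, and $\Psi_k=\sum_j\psi_jM_{jk}$. Then $\Psi_1\cdots\Psi_n=\omega\cdet M$. Direct calculation gives $[M_{ij},M_{kl}]=[M_{kj},M_{il}]$, which says that
\begin{equation}\label{manin}
\Psi_j\Psi_k=-\Psi_k\Psi_j\qquad\text{for all }j,k.
\end{equation}
We use the abbreviations $\alpha_k=\sum_{j\in\ra}\psi_jE_{jk}$ and $\beta_k=\sum_{j\in\rb}\psi_jE_{jk}$. The operator $\kappa$ on the Grassmann algebra counts the factors $\psi_l$ with $l\in\rb$.

\subsection{The nilpotent shift of argument algebra}\label{known}

Let $f$ be a nilpotent $n\times n$ matrix with a single Jordan block. Define $D^f_{s,r}\in U(gl(n))$ by
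\[
\cdet(\partial-f-E/x)=\sum_{s=0}^n\sum_{r=0}^sD^f_{s,r}\,x^{r-s}\partial^{n-s}.
\]
We use two known results.
\begin{itemize}
\item[(F1)] The $D^f_{s,r}$ with $0\leq r<s\leq n$ are algebraically independent, and generate a maximal commutative subalgebra $\cA_f$ of $U(gl(n))$. See \cite[Sects.~1 and 3]{fm15}, which builds on \cite{fft10,py08}.
\item[(F2)] Every $V$ is a cyclic $\cA_f$-module \cite[Theorem~B]{ffr10}.
\end{itemize}

\section{Results}

\subsection{The weighted determinant}

Set
\[
g=2\cU,\qquad h=\Delta-gp,\qquad w=1+gx,\qquad M^h_{jk}=M_{jk}-\delta_{jk}h/w .
\]
For $\sigma\in S_n$, let $k(\sigma)$ be the number of $j\in\ra$ with $\sigma(j)\in\rb$.

\begin{den}
The weighted determinant is the differential operator
\begin{equation}\label{D}
D=\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,M^h_{\sigma(1)1}\cdots M^h_{\sigma(p)p}\;w^{-k(\sigma)}\;M_{\sigma(p+1),p+1}\cdots M_{\sigma(n)n}.
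\end{equation}
Write $D=\sum_{s=0}^nD_s(x)\partial^{n-s}$ and expand $D_s(x)=\sum_{r\geq0}D_{s,r}\,x^{r-s}$ at $x=0$. Let $\cA\subset U(gl(n))$ be the algebra generated by the $D_{s,r}$.
\end{den}

We write $D(B)$ or $\cA(B)$ when $B$ is varied. The $D_s(x)$ are rational functions, so the coefficients of their expansions at infinity also lie in $\cA$. With $\Psi_j^h=\Psi_j-\psi_jh/w$, Eq.~(\ref{D}) reads
\begin{equation}\label{Dpsi}
\omega D=\Psi_1^h\cdots\Psi_p^h\;w^{\kappa-q}\;\Psi_{p+1}\cdots\Psi_n,
\end{equation}
where the right side is applied to the unit of the Grassmann algebra. Three properties follow.
\begin{itemize}
\item[(P1)] Let $\Gamma$ be an invertible even matrix. The automorphism $E\mapsto\Gamma E\Gamma^{-1}$ sends $D(\Gamma B\Gamma^{-1})$ to $D(B)$. Indeed, left multiplication by $\Gamma$ is a change of the $\psi_j$ preserving $\kappa$, and gives a factor $\det\Gamma$. Right multiplication by $\Gamma^{-1}$ gives $\det\Gamma^{-1}$, by (\ref{manin}) and the same relation for the $\Psi_j^h$.
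\item[(P2)] $D_{s,r}$ is a homogeneous polynomial of degree $r$ in $g$, $h$ and the entries of $B$. This is seen by rescaling $x$.
\item[(P3)] Given integers $t_1,\dots,t_n$, grade $U(gl(n))$ by $\deg E_{jk}=t_j-t_k$, and assign to $B_{jk}$ the \emph{height} $t_k-t_j$. In $D_{s,r}$, the coefficient of a monomial in $g,h,B_{jk}$ has degree equal to the total height of that monomial. This holds because each term of (\ref{D}) uses every row and column once.
\end{itemize}

\begin{thm}\label{t1}
For all odd $B$ and all $\cU,\Delta$, the algebra $\cA$ is commutative and commutes with $\fs$. It contains $\cH$ and the centre of $U(gl(n))$. If $B$ is Hermitian and $\cU,\Delta$ are real, every $D_{s,r}$ is self-adjoint.
\end{thm}
\begin{proof}
Commutativity and self-adjointness are shown in the Appendix, and (P1) gives invariance under $\fs$. By (P2), the $D_{s,0}$ are the coefficients of $\cdet(\partial-E/x)$. This is the Capelli determinant, so they generate the centre.

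Only the identity and the transpositions contribute to $D_2(x)$. They give
\[
D_{2,1}=gX+h(pN-N_a)-\langle B\rangle,\qquad X=\sum_{j\in\ra,\,k\in\rb}E_{kj}E_{jk}.
\]
The central element $\Omega_0=\sum_{j,k=1}^n(E_{jk}E_{kj}-E_{jj})$ equals $\Omega+2X-2pN_b$. Therefore
\[
\cH=-D_{2,1}+\cU\,\Omega_0+(g+h)pN\in\cA. \qedhere
\]
\end{proof}

To take the classical limit, give degree one to $E_{jk},\partial,B_{jk},\Delta$ and degree zero to $x,g$. Commutators lower this degree. Replacing $E$ by commuting variables $\cE$ and $\partial$ by $\xi$, the top part of $D$ is $\det(\xi-{\mathcal L})$, where in block form
\[
{\mathcal L}=\begin{pmatrix}\cE_{\ra\ra}/x+\Delta/w&B_{\ra\rb}+\cE_{\ra\rb}/x\\ (B_{\rb\ra}+\cE_{\rb\ra}/x)/w&\cE_{\rb\rb}/x\end{pmatrix}.
\]
Put $\Delta=0$, $g=1/v$ and $w=u^2/v^2$. Then $u^2v^{-1}{\mathcal L}$ is conjugate, by a diagonal matrix, to
\[
uB+\frac{u^2}{u^2-v^2}\,\cE_{\rm e}+\frac{uv}{u^2-v^2}\,\cE_{\rm o},
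\]
with $\cE_{\rm e},\cE_{\rm o}$ the even and odd parts of $\cE$. This is the Lax matrix of \cite{illw25}. By Newton's identities, $\cA$ quantises the traces of all its powers, to all orders in $u$.

We will also need a form of $D$ in which the columns can be interleaved. For $j\in\ra$ define
\[
\Xi_j(z)=\psi_j(w\partial+g\kappa-z)-\frac wx\,\alpha_j-\sum_{l\in\rb}\psi_lB_{lj}-\frac{\beta_j}{x},\qquad \Xi_j=\Xi_j\big(\Delta+g(q-j)\big).
\]

\begin{lem}\label{lxi}
Each $\Xi_j(z)$ anticommutes with each $\Psi_k$, $k\in\rb$, and
\begin{equation}\label{Dxi}
\omega\,w^pD=\Xi_1\cdots\Xi_p\,\Psi_{p+1}\cdots\Psi_n .
\end{equation}
\end{lem}
\begin{proof}
Write $\Xi_j(z)=\Psi_j-z\psi_j+g\big(\psi_j(x\partial+\kappa)-\alpha_j\big)$. For $k\in\rb$ we have $[x\partial+\kappa,\Psi_k]=\alpha_k/x$ and $\alpha_j\Psi_k+\Psi_k\alpha_j=\psi_j\alpha_k/x$. Together with (\ref{manin}) these prove the first claim.

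Next, $\Psi_j^h=w^{\kappa-1}\Xi_j(h)w^{-\kappa}$ and $\Xi_j(z)w^{-1}=w^{-1}\Xi_j(z+g)$. Substitute in (\ref{Dpsi}) and move the powers of $w$ to the left. The $j$th factor becomes $\Xi_j(h+g(n-j))=\Xi_j$. The prefactor is $w^{\kappa-n}$, which is $w^{-p}$ on $\omega$.
\end{proof}

\subsection{Completeness for regular adjacency matrices}

A matrix is \emph{regular} if all its eigenspaces are one-dimensional.

\begin{thm}\label{t2}
Let $B$ be odd and regular, and let $\cU,\Delta$ be arbitrary.
\begin{itemize}
\item[(i)] The $n(n+1)/2$ elements $D_{s,r}$, $0\leq r<s\leq n$, are algebraically independent and generate $\cA$, which is a maximal commutative subalgebra of $U(gl(n))$.
\item[(ii)] Every $V$ is a cyclic $\cA$-module.
\item[(iii)] If $B$ is Hermitian and $\cU,\Delta$ are real, $\cA$ has simple joint spectrum on every $V$.
\end{itemize}
\end{thm}
\begin{proof}
We first find a cyclic vector for $B$ supported on one sublattice. Split ${\mathbb C}^n$ into the generalised kernel of $B$ and the complementary invariant subspace. Each is the sum of its parts on $\ra$ and $\rb$. On the first, $B$ is one Jordan block, and any vector outside its image is cyclic. Such a vector can be chosen on one sublattice. On the second, an eigenvector $y$ of $B^2$ on a sublattice, with eigenvalue $\epsilon^2$, gives the eigenvector $y+By/\epsilon$ of $B$. So $B^2$ is regular on either sublattice part, and a cyclic vector for it is cyclic for $B$ on this subspace. Adding two such vectors on the same sublattice gives the required vector $y_0$.

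The basis $B^iy_0$, $0\leq i<n$, alternates between the sublattices. By (P1) we may take it, suitably ordered, as the standard basis. Give the $i$th vector the label $t=-i$. Then $B$ is a companion matrix: its entries of height one form a single nilpotent Jordan block $f$, and its other non-zero entries have height at most zero. By (P2) and (P3),
\begin{equation}\label{tri}
D_{s,r}=D^f_{s,r}+(\text{terms of degree}<r),\qquad \deg D^f_{s,r}=r,
\end{equation}
for $r<s$. Algebraic independence now follows from (F1).

Let $Q$ commute with these $D_{s,r}$. Its top component commutes with $\cA_f$, so by (F1) it is a homogeneous polynomial in the $D^f_{s,r}$. In particular its degree is non-negative. Subtracting the same polynomial in the $D_{s,r}$ lowers the top degree of $Q$. After finitely many steps the remainder vanishes. This proves (i).

The module $V$ is graded by $\sum_jt_jE_{jj}$, and its lowest component is spanned by one vector $v_0$. Let $\cA_f^+$ be the ideal generated by the $D^f_{s,r}$ with $r>0$. The $D^f_{s,0}$ act as scalars, so (F2) shows that $V/\cA_f^+V$ is one-dimensional. It is spanned by the class of $v_0$, whence $V=\cA_fv_0$. Induction on the degree using (\ref{tri}) gives $V=\cA v_0$.

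Finally, commuting self-adjoint operators with a cyclic vector have simple joint spectrum.
\end{proof}

\subsection{Invariants of the symmetry algebra}

In this subsection $B$ has the form (\ref{svd}), $\cU\neq0$, and $\mu=\Delta/(2\cU)$. We recover invariants of $\fs$ from the behaviour of $D$ at large $x$. By Lemma~\ref{lxi},
\begin{equation}\label{pairs}
\pm\,\omega\,w^pD=(\Xi_1\Psi_{1'})\cdots(\Xi_\rho\Psi_{\rho'})\;\Xi_{\rho+1}\cdots\Xi_p\;\Psi_{p+\rho+1}\cdots\Psi_n .
\end{equation}

\begin{lem}\label{lzero}
There is a polynomial $P_0(\gamma)$ with coefficients in $\cA\cap U(\fs)$ which acts as
\[
\prod_{k=1}^{p_0}(\gamma+k-\mu-\nu^\ra_k)\prod_{k=1}^{q_0}(\gamma+k-\nu^\rb_k)
\]
on each irreducible $\fs$-module with highest weight $\nu^\ra$ for $gl(p_0)$ and $\nu^\rb$ for $gl(q_0)$.
\end{lem}
\begin{proof}
Apply (\ref{pairs}) to $x^{\gamma+q_0}$. To leading order at large $x$, the factors act on a power $x^z$ as follows:
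\begin{align*}
\Xi_j&\sim g\psi_j(z+\kappa-q+j-\mu)-g\alpha_j-\epsilon_j\psi_{j'},\\
\Psi_{j'}&\sim-\epsilon_j\psi_j\quad(j\leq\rho),\qquad\quad
\Psi_k\sim x^{-1}(z\psi_k-\alpha_k-\beta_k)\quad(k\text{ unpaired}).
\end{align*}
A non-zero term contains all $q$ variables $\psi_l$, $l\in\rb$. Only the $\rho$ paired $\Xi_j$ and the $q_0$ unpaired $\Psi_k$ can supply one, so each of them must. Each pair therefore contributes $\epsilon_j^2\psi_{j'}\psi_j$. Up to a non-zero constant, the coefficient of $x^\gamma$ is the product of
\[
\cdet\big(\delta_{ik}(\gamma+k-\mu)-E_{ik}\big)\quad\text{and}\quad\cdet\big(\delta_{ik}(\gamma+k)-E_{ik}\big),
\]
formed for $gl(p_0)$ and $gl(q_0)$ respectively, with indices counted from one. These Capelli determinants are central and have the stated eigenvalues.
\end{proof}

\begin{lem}\label{leps}
The algebra $\cA$ contains the centre of $U(gl(m_\epsilon))$ for each $\epsilon>0$.
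\end{lem}
\begin{proof}
Put $\zeta=\sqrt w$. For $y$ in the Grassmann algebra tensored with $U(gl(n))$, set $\varphi_\gamma[y]=e^{2\epsilon\zeta/g}\zeta^{\gamma-\kappa}y$. We have $w\partial=\frac g2\zeta\,d/d\zeta$ and $1/x=g/(\zeta^2-1)$. Expanding at large $\zeta$,
\begin{align*}
\Xi_j\varphi_\gamma[y]&=\varphi_{\gamma+1}[(\epsilon\psi_j-\epsilon_j\psi_{j'})y]+\varphi_\gamma[g(\tfrac\gamma2\psi_j-\alpha_j+*)y]+\cdots,\\
\Psi_{j'}\varphi_\gamma[y]&=\varphi_{\gamma}[(\epsilon\psi_{j'}-\epsilon_j\psi_j)y]+\varphi_{\gamma-1}[g(\tfrac\gamma2\psi_{j'}-\beta_{j'}+*)y]+\cdots .
\end{align*}
Here $*$ denotes terms built from the $\psi$'s and $\kappa$ alone, and the dots denote terms with a lower subscript.

An unpaired factor with index $k$ in (\ref{pairs}) has leading coefficient $\epsilon\psi_k$. A pair has leading coefficient $(\epsilon^2-\epsilon_j^2)\psi_j\psi_{j'}$. This vanishes for the $m=m_\epsilon$ \emph{critical} pairs, those with $\epsilon_j=\epsilon$. For these the next coefficient is
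\begin{equation}\label{crit}
g\epsilon\,(\psi_j-\psi_{j'})\big(\tfrac\gamma2(\psi_j+\psi_{j'})-\alpha_j-\beta_{j'}\big)+* .
\end{equation}
Apply (\ref{pairs}) to $\varphi_\gamma[1]$. The product of these coefficients is $\omega P_\epsilon(\gamma)$, for a polynomial $P_\epsilon$ with coefficients in $\cA$.

The non-critical factors use up all Grassmann variables outside the critical pairs. Thus $P_\epsilon$ involves only $E_{ij}$ and $E_{i'j'}$ with $i,j$ critical, which span a subalgebra ${\mathfrak l}\subset\fk$. By Lemma~\ref{lcent} and the Poincar\'e-Birkhoff-Witt theorem, its coefficients lie in $U({\mathfrak l})\cap U(\fs)=U(gl(m))$. They commute with $\fs$, so they are central.

The total degree of $P_\epsilon$ in $\gamma$ and $E$ is at most $m$. In the part of degree $m$ the terms $*$ drop out, and the factors $\psi_j-\psi_{j'}$ in (\ref{crit}) allow us to replace $\psi_{i'}$ by $\psi_i$ in the remaining factors. This part is therefore a non-zero multiple of $\det(\delta_{ij}\gamma-\cE_{ij}-\cE_{i'j'})$. The symbols of the coefficients of $P_\epsilon$ thus generate the invariants of $S(gl(m))$, and the coefficients generate the centre.
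\end{proof}

\subsection{Completeness for general bipartite graphs}

\begin{thm}\label{t3}
Let $B$ be Hermitian, let $\cU\neq0$ and $\Delta$ be real, and put $\mu=\Delta/(2\cU)$. Suppose that either
\begin{itemize}
\item[(a)] $\mu\notin{\mathbb Z}$, or
\item[(b)] $\cB$ has rank $q$ and $\mu\notin\{1,\dots,p-q-1\}$.
\end{itemize}
Then every joint eigenspace of $\cA$ in every $V$ is an irreducible $\fs$-module.
\end{thm}
\begin{proof}
By (P1) we may assume (\ref{svd}). Let $V^\chi$ be the joint eigenspace for a set of eigenvalues $\chi$. Call it \emph{isotypic} if its irreducible $\fs$-submodules are all isomorphic.

\medskip\noindent\emph{Step 1: if $p-q\leq1$ and $V^\chi$ is isotypic, then it is irreducible.}
For each $\epsilon$, list the pairs with that value as $j_1,\dots,j_m$. Set $t_{j_i}=t_{j_i'}=-i$ and $Y_{j_{i+1},j_i'}=Y_{j'_{i+1},j_i}=1$. Since $p_0-q_0\in\{0,1\}$, the unpaired vertices can be listed as $z_1,z_2,\dots$, alternating between $\ra$ and $\rb$. Set $t_{z_i}=-i$ and $Y_{z_{i+1},z_i}=1$. Let all other entries of $Y$ vanish.

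The matrix $B+Y$ is odd. It has one Jordan block for each eigenvalue $\pm\epsilon$, and at most one for zero, so it is regular. The non-zero entries of $B$ have height zero and those of $Y$ have height one. By (P3),
\begin{equation}\label{tri2}
D_{s,r}(B+Y)=D_{s,r}(B)+(\text{terms of positive degree}).
\end{equation}
The grading operator $T=\sum_jt_jE_{jj}$ lies in $\fs$. Let $V_d$ be its eigenspaces, and let $d$ be the least degree occurring in $V^\chi$.

By Theorem~\ref{t2}(ii), the quotient $V/\bigoplus_{i>d}V_i$ is a cyclic $\cA(B+Y)$-module. Its generalised eigenspace for $\chi$ is a direct summand, so it is also cyclic. The $D_{s,r}(B)$ are diagonalisable, so (\ref{tri2}) shows that this summand has dimension $\sum_{i\leq d}\dim(V^\chi\cap V_i)=\dim(V^\chi\cap V_d)$. It therefore equals the image of $V^\chi\cap V_d$, on which $\cA(B+Y)$ acts by scalars. Hence $\dim(V^\chi\cap V_d)=1$. Each irreducible summand of an isotypic $V^\chi$ meets $V_d$, so there is only one.

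\medskip\noindent\emph{Step 2: the case $p-q\leq1$.}
By Lemma~\ref{leps}, $\chi$ determines the highest weight for each $gl(m_\epsilon)$. By Lemma~\ref{lzero}, it determines the union, with multiplicity, of the \emph{$\ra$-roots} $\nu^\ra_k-k+\mu$ and the \emph{$\rb$-roots} $\nu_k^\rb-k$. Under (a) the $\rb$-roots are exactly the integer ones. Under (b) there are no $\rb$-roots. Both sequences are strictly decreasing in $k$, so $\nu^\ra$ and $\nu^\rb$ are determined. Thus $V^\chi$ is isotypic, and Step~1 applies.

\medskip\noindent\emph{Step 3: the case $e=p-q\geq2$.}
Add $e$ isolated vertices to $\rb$, and mark objects of the enlarged, balanced graph with a tilde. Let $N_*\in\tilde\fs$ be the sum of the $E_{ll}$ over the new vertices. We embed $V$ in a $gl(n+e)$-module $\tilde V$ in one of two ways.
\begin{itemize}
\item[$(+)$] Put $c=\lambda_n$ and $\tilde\mu=\mu$, and give $\tilde V$ the highest weight $(\lambda,c,\dots,c)$. Then $V$ is the lowest eigenspace of $N_*$, and all components of all weights of $\tilde V$ are at least $c$.
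\item[$(-)$] Put $c=\lambda_1$ and $\tilde\mu=\mu-e$, and give $\tilde V$ the highest weight $(c,\dots,c,\lambda)$. Then $V$ is the highest eigenspace of $N_*$, and all components of all weights are at most $c$.
\end{itemize}
In both cases $\tilde\cA$ preserves $V$, and $E_{il}$ acts on $V$ as $c\,\delta_{il}$ for new $i,l$.

In case $(+)$, $E_{jl}V=0$ for $j$ old and $l$ new. The new columns stand on the right in (\ref{D}), so $\tilde D=D\,(\partial-c/x)^e$ on $V$.

In case $(-)$, use Lemma~\ref{lxi} to move the new columns to the left in (\ref{Dxi}), and project orthogonally onto $V$. The projection kills the image of $E_{jl}$ for $j$ old and $l$ new, so each new column becomes $\psi_l(\partial-c/x)$. The other factors reduce to those of the original graph, because $\tilde\Delta+g\tilde q=\Delta+gq$. Hence $w^p\tilde D=(\partial-c/x)^ew^pD$ on $V$.

A non-zero scalar differential operator can be cancelled from either side of a product. So in both cases $V^\chi=V\cap\tilde V^{\tilde\chi}$ for some $\tilde\chi$.

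We claim that $\tilde V^{\tilde\chi}$ is isotypic for a suitable embedding. Under (a), use $(+)$ and argue as in Step~2. Otherwise (b) holds with $\mu\in{\mathbb Z}$. Then $\tilde p_0=\tilde q_0=e$, and evaluation on $V^\chi$ shows that the roots of $\tilde P_0$ include $c-1,\dots,c-e$. Consider any irreducible summand of $\tilde V^{\tilde\chi}$.
\begin{itemize}
\item If $\mu\geq e$, use $(+)$. Every $\ra$-root is at least $c-e+\mu\geq c$.
\item If $\mu\leq0$, use $(-)$. Every $\ra$-root is at most $c-1+\mu-e<c-e$.
\end{itemize}
In either case $c-1,\dots,c-e$ must be the $\rb$-roots. The remaining roots are the $\ra$-roots, which proves the claim.

By Step~1, $\tilde V^{\tilde\chi}$ is irreducible under $\tilde\fs$. Its subspace $V^\chi$ is an extreme eigenspace of $N_*$, so it is irreducible under the centraliser $\fs\oplus gl(e)$ of $N_*$ in $\tilde\fs$. As $gl(e)$ acts on it by scalars, it is irreducible under $\fs$.
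\end{proof}

\subsection{Conserved operators on Fock space}

For $\ell$ flavours of bosons or fermions, Fock space is a direct sum of products of irreducible $gl(n)$- and $gl(\ell)$-modules, in which no $gl(n)$-module is repeated \cite{h89}. Since $\cA$ contains the centre of $U(gl(n))$, we obtain the following.

\begin{cor}
Under the hypotheses of Theorem~\ref{t2}(iii), each joint eigenspace of $\cA$ in Fock space is a single $gl(\ell)$ multiplet. Under those of Theorem~\ref{t3}, it is a single multiplet of $\fs\oplus gl(\ell)$.
\end{cor}

We next locate the operators of \cite{illw25}. Let $g\neq0$. A term of (\ref{D}) with $k(\sigma)=k$ contributes to $D_s(x)$ only if $2k\leq s$, and then at order $O(x^{k-s})$ for large $x$. Each generator $E_{jl}\notin\fk$ in it costs one more power of $x$. So, for $2m\leq n$, the coefficient of $x^{-m-1}$ in $D_{2m}(x)$ is
\[
-g^{-m}\sum_{i=0}^{m-1}e_{2(m-1-i)}(B)\,\langle B^{2i+1}\rangle\quad\text{modulo }U(\fk),
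\]
where $e_s(B)$ are the elementary symmetric functions of the eigenvalues of $B$. By induction and the Cayley-Hamilton theorem, $\cA$ contains an element of $\langle B^{2i+1}\rangle+U(\fk)$ for every $i\geq0$. Interpolating in the basis (\ref{svd}), it contains for each $\epsilon>0$ an element
\begin{equation}\label{R}
R_\epsilon\in S_\epsilon^++S_\epsilon^-+U(\fk),\qquad S_\epsilon^+=\sum_{\epsilon_j=\epsilon}E_{jj'},\quad S_\epsilon^-=(S_\epsilon^+)^\dagger .
\end{equation}

In \cite{illw25}, $C(2i)=\langle B^{2i}\rangle$ and $C(2i+1)\in\langle B^{2i+1}\rangle+U(\fk)$. These operators commute with $\cH$, and are $\fs$-invariant because they are contractions of $B$ with $E$. By Lemma~\ref{lcent}, each differs from an element of $\cA$ by a central element of $U(\fs)$. By Lemma~\ref{leps}, they all lie in $\cA$ when $\det\cB\neq0$.

\begin{prop}\label{p1}
Consider one flavour of bosons, with $B$ Hermitian and $\cU\neq0$, $\Delta$ real.
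\begin{itemize}
\item[(i)] The joint eigenspaces of the $R_\epsilon$ and the centre of $U(\fs)$ in Fock space are irreducible $\fs$-modules.
\item[(ii)] In the setting of \cite{illw25}, suppose that $\cB^2$ has distinct, non-zero eigenvalues. Then $C(0),\dots,C(n-1)$ are algebraically independent and have simple joint spectrum on Fock space.
\end{itemize}
\end{prop}
\begin{proof}
Apply $(gl(m_\epsilon),gl(2))$ duality \cite{h89} for each $\epsilon$. The unpaired modes give a multiplicity-free module for $gl(p_0)\oplus gl(q_0)$. So each multiplicity space for $\fs$ is a tensor product of irreducible $sl(2)$-modules, with raising operators $S^+_\epsilon$. The $S_\epsilon^+$ generate it from the product of lowest weight vectors. By (\ref{R}), $R_\epsilon-S_\epsilon^+$ does not raise $N_a$, so the same vector is cyclic for the $R_\epsilon$. These are commuting normal operators by Theorem~\ref{t1}, which proves (i).

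For (ii), invert two Vandermonde systems. The span of $C(0),\dots,C(n-1)$ then has a basis consisting of the $E_{jj}+E_{j'j'}$, which span $\fs$, and of operators of the form (\ref{R}). The argument for (i) gives simplicity. The top components of this basis in the $N_a$ grading are $c_j^\dagger c_j+c_{j'}^\dagger c_{j'}$ and $c_j^\dagger c_{j'}$. These are algebraically independent, hence so are the $C(k)$.
\end{proof}

\section{An example}

Take the three-site chain, $p=2$ and $q=1$, in a basis where $B_{23}=B_{32}=\epsilon>0$ are the only non-zero entries. Here $\cA$ has six generators. Besides three Casimir invariants, $\cH$, and the zero-mode number $E_{11}$, there is a cubic operator. Expanding (\ref{D}) gives $D_{3,1}=\cK-(\Delta-g)D_{2,0}-gD_{3,0}$, with
\begin{align*}
\cK={}&\epsilon\big((1+E_{11})(E_{23}+E_{32})-E_{31}E_{12}-E_{21}E_{13}\big)\\
&+(\Delta-g-gE_{33})\big((1+E_{11})E_{22}-E_{21}E_{12}\big).
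\end{align*}
This vanishes for one flavour of bosons, but not in general.

Consider three spin-$1/2$ particles with total spin $1/2$, so that $\lambda=(2,1,0)$. Realise $V$ as $sl(3)\otimes\det$. In terms of matrix units, the sector $E_{11}=1$ has the orthonormal basis
\[
e_{23},\qquad (e_{11}+e_{22}-2e_{33})/\sqrt6,\qquad (e_{11}-e_{22})/\sqrt2,\qquad e_{32}.
\]
With $\theta=\epsilon\sqrt{3/2}$ and $\eta=\epsilon/\sqrt2$,
\[
\cH=\begin{pmatrix}3\Delta&-\theta&\eta&0\\-\theta&2\Delta-g&0&\theta\\ \eta&0&2\Delta+g&-\eta\\0&\theta&-\eta&\Delta+g\end{pmatrix},\qquad
\cK=\begin{pmatrix}3\Delta-3g&-\theta&3\eta&0\\-\theta&2\Delta-4g&0&2\theta\\3\eta&0&0&0\\0&2\theta&0&0\end{pmatrix}.
\]
These matrices commute because $\theta^2=3\eta^2$.

At $\Delta=\cU\neq0$, both $(1,0,0,1)$ and $(\frac12,-\frac{2\theta}{3g},-\frac{2\eta}g,-\frac12)$ have energy $3\cU$, for every $\epsilon$. The Casimir invariants, $E_{11}$ and $\cH$ cannot tell these states apart. However, $\cK$ sends the first to $(-3\cU,\theta,3\eta,0)$, so it resolves the degeneracy, as Theorem~\ref{t2} requires.

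\section{Discussion}

The determinant (\ref{D}) quantises the whole commutative Poisson algebra of \cite{illw25}, for any bipartite graph. It is written in the entries of $B$, so no diagonalisation is needed to form the conserved operators. For one flavour of bosons the quadratic operators, with the invariants of $\fs$, already suffice. The example shows that with more flavours the higher ones are needed.

Some hypothesis is necessary in Theorem~\ref{t3}. For $p=q=1$ and $B=0$,
\[
D_2(x)=\frac{D_{2,0}}{x^2w}+\frac{g(E_{11}+\mu)E_{22}}{xw}.
\]
If $\mu\in{\mathbb Z}$, vectors of weights $(k,l)$ and $(l-\mu,k+\mu)$ in the same $V$ have the same eigenvalues. In this case the invariants of $\fs$ separate them.

For general $V$ we have not decided whether adjoining these invariants always restores completeness at integer $\mu$ when $\cB$ is rank-deficient. Nor have we decided whether the excluded values $1,\dots,p-q-1$ in (b) are truly exceptional. We also make no claim about the completeness of any Bethe Ansatz.

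\section{Appendix - Commutativity and self-adjointness}

By (P2) it suffices to treat $g\neq0$. Let $F_{jk}$ generate a second copy of $gl(n)$, commuting with the first. For a constant matrix $G$, set
\[
\hat M=\partial-G-E/x-gF/w,\qquad \hat\Psi_k=\sum_j\psi_j\hat M_{jk},\qquad \hat D[G]=\cdet\hat M .
\]
This is the rational Gaudin determinant with poles at $0$ and $-1/g$. Talalaev's theorem states that, for any $G$, its coefficients commute \cite{t04,ct06,mtv06}. The $\hat\Psi_k$ anticommute, so $\hat D[G]$ is unchanged when $G,E,F$ are conjugated by the same element of $GL(n)$.

\paragraph{Reduction.}
Let $G$ be the upper-right block of $B$, extended by zeros. For $l\in\rb$ and $j\in\ra$ put $\cN_{lj}=E_{lj}+F_{lj}-B_{lj}/g$. These elements commute with each other, and
\begin{equation}\label{cov}
[\cN_{lj},\hat M_{ri}]=\delta_{rj}\hat M_{li}-\delta_{li}\hat M_{rj}.
\end{equation}
This is an infinitesimal conjugation of $\hat M$, so the $\cN_{lj}$ commute with $\hat D[G]$.

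Let $\cI$ be the right ideal generated by the $\cN_{lj}$. Let $\cJ$ be the left ideal generated by $F_{ij}-\delta_{ij}h/g$ for $i,j\in\ra$, and by $F_{ij}$ for $j\in\rb$. The generators of $\cJ$ span a parabolic subalgebra shifted by a character. Order monomials with the $\cN_{lj}$ first, the $E_{jk}$ next, and the generators of $\cJ$ last. The Poincar\'e-Birkhoff-Witt theorem then shows that $\cI+\cJ$ is a complement to the first copy of $U(gl(n))$. Let $\pi$ be the projection onto that copy.

If $Y$ is free of $F$ then $\pi(XY)=\pi(X)Y$. If $X$ commutes with all $\cN_{lj}$ then $X(\cI+\cJ)\subset\cI+\cJ$, and so $\pi(XY)=\pi(X\pi(Y))=\pi(X)\pi(Y)$ for all $Y$. The coefficients of $\pi(\hat D[G])$ therefore commute. It remains to show that $\pi(\hat D[G])=D$.

A superscript $(k)$ will denote the component of degree $k$ in the $\psi_l$, $l\in\rb$. We prove by induction on $j\leq p$ that
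\begin{equation}\label{ind}
\pi\big((\hat\Psi_1\cdots\hat\Psi_j)^{(k)}\big)=(\Psi_1^h\cdots\Psi_j^h)^{(k)}\,w^{-k}.
\end{equation}
The case $j=0$ is trivial. Put $X=\hat\Psi_1\cdots\hat\Psi_{j-1}$ and $\vartheta_j=\sum_{l\in\rb}\psi_l\cN_{lj}$. Since $1/x-g/w=1/(xw)$,
\[
\hat\Psi_j\equiv(\Psi_j^h)^{(0)}+\Psi_j^{(1)}w^{-1}-\vartheta_j\,g/w\pmod\cJ .
\]
For $i\in\ra$, Eq.~(\ref{cov}) gives $\hat\Psi_i\vartheta_j+\vartheta_j\hat\Psi_i=\hat\Psi_i^{(1)}\psi_j$. Moving $\vartheta_j$ to the far left yields $X\vartheta_j\equiv\sum_kkX^{(k)}\psi_j$ modulo $\cI$. Now use $(\Psi_j^h)^{(0)}-\psi_jgk/w=w^k(\Psi_j^h)^{(0)}w^{-k}$ to obtain
\[
\pi(X\hat\Psi_j)=\sum_k\pi(X^{(k)})\,w^k\Big((\Psi_j^h)^{(0)}w^{-k}+\Psi_j^{(1)}w^{-k-1}\Big).
\]
This is the inductive step for (\ref{ind}). For $k\in\rb$ we have $\hat\Psi_k\equiv\Psi_k$ modulo $\cJ$. Replacing these columns one at a time from the right, and applying (\ref{ind}) with $j=p$, gives $\pi(\hat D[G])=D$.

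\paragraph{Transposition.}
Let $\varpi$ be the linear anti-automorphism $E_{jk}\mapsto E_{kj}$, $F_{jk}\mapsto F_{kj}$. We apply it only to the coefficients of differential operators. We need the identity
\begin{equation}\label{transp}
\varpi(\hat D[G])=\hat D[G^t].
\end{equation}
It follows from the generalised Capelli identity of \cite{mtv09}, by the following argument.

Realise $E$ and $F$ faithfully as sums of $y_{j\tau}\,\partial/\partial y_{k\tau}$ over two disjoint sets of $n$ values of $\tau$. Let $z_\tau\in\{0,-1/g\}$ be the corresponding pole. Normal-order $\hat\Psi_1\cdots\hat\Psi_n$, starting from the right. The contractions of column $j$ with a later column $l$ come from $\partial$ and from $\partial/\partial y_{j\tau}$. They give $\psi_j\psi_i$ and $\psi_i\psi_j$ respectively, each multiplied by $(x-z_\tau)^{-2}y_{i\tau}\,\partial/\partial y_{l\tau}$, and so they cancel. Thus $\hat D[G]$ is a normally ordered commutative determinant. The anti-automorphism $y_{j\tau}\leftrightarrow\partial/\partial y_{j\tau}$ extends $\varpi$ and preserves normal order. Invariance of a commutative determinant under transposition then gives (\ref{transp}).

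It follows that $\varpi(D(B))=\pi'(\hat D[G^t])$, where $\pi'=\varpi\pi\varpi$ projects along the right ideal $\varpi(\cJ)$ plus the left ideal $\varpi(\cI)$. We evaluate this by mirroring the reduction. From here on, $\hat\Psi_j$ refers to $G^t$ and $\Psi_j$ to $B^t$, and a superscript $[k]$ denotes degree $k$ in the $\psi_i$, $i\in\ra$.

For $j\in\ra$ we have $\hat\Psi_j\equiv\Psi_j^h$ modulo $\varpi(\cJ)$, so these columns can be replaced one at a time from the left. For $j\in\rb$, set $\vartheta'_j=\sum_{i\in\ra}\psi_i\varpi(\cN_{ji})$ and $X=\hat\Psi_{j+1}\cdots\hat\Psi_n$. Then
\begin{align*}
\hat\Psi_j&\equiv\Psi_j^{[0]}+w^{-1}\Psi_j^{[1]}-(g/w)\vartheta_j'\pmod{\varpi(\cJ)},\\
\vartheta_j'\hat\Psi_l+\hat\Psi_l\vartheta_j'&=-\psi_j\hat\Psi_l^{[1]},\qquad l\in\rb .
\end{align*}
Hence $\vartheta_j'X\equiv-\psi_j\sum_kkX^{[k]}$ modulo $\varpi(\cI)$. Using $\Psi_j^{[0]}+\psi_jgk/w=w^{-k}\Psi_j^{[0]}w^k$, downward induction on $j$ gives
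\[
\pi'\big((\hat\Psi_j\cdots\hat\Psi_n)^{[k]}\big)=w^{-k}(\Psi_j\cdots\Psi_n)^{[k]} .
\]
The number of $l\in\rb$ with $\sigma(l)\in\ra$ equals $k(\sigma)$. We conclude that $\varpi(D(B))=D(B^t)$.

For real $g,h$, complex conjugation of scalars sends $D(B)$ to $D(\bar B)$. Thus $D_{s,r}(B)^\dagger=D_{s,r}(B^\dagger)$, which completes the proof of Theorem~\ref{t1}.

\end{document}
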